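\documentclass{amsart}
\usepackage[hidelinks]{hyperref}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Entire Translators to Higher Order Mean Curvature Flows]
{Uniqueness of the Bowl Soliton among Entire Translators to Higher Order Mean Curvature Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

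\begin{abstract}
We prove that the bowl soliton is the only entire admissible translator to the
$(n-1)$-th mean curvature flow in $\R^n\times\R$. No symmetry, convexity, growth condition
or curvature bound is assumed. The order $r=n-1$ is the only order $r<n$ for which such a
statement holds. For entire graphs of this order, the result removes the invariance hypothesis
from the uniqueness theorem of de Lima and Pipoli. It extends to all dimensions the Bernstein
theorem of Wang and Spruck--Xiao for mean curvature flow in $\R^3$, and it classifies the
entire translators to scalar curvature flow in $\R^4$.
\end{abstract}

\maketitle

\section{Introduction}

A hypersurface of $\R^n\times\R$ or $\h^n\times\R$ moves by vertical translations under the
$r$-th mean curvature flow when its $r$-th mean curvature $H_r$ equals the vertical component
$\Theta$ of its unit normal. It is then called an \emph{$r$-translator}. It is
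\emph{admissible} if $H_1,\dots,H_r$ are positive, which is the usual condition for the flow
to be parabolic. The Bernstein problem for these flows asks for all the admissible
$r$-translators which are entire graphs.

For $r=1$ in Euclidean space, the basic example is the rotational bowl soliton of Altschuler
and Wu~\cite{AW}. Wang~\cite{Wang} proved that it is the only entire convex translator when
$n=2$, and Spruck and Xiao~\cite{SX} showed that convexity is automatic in that dimension.
There are other entire convex translators for $n\ge3$~\cite{Wang}, and nonconvex ones for
$n\ge8$~\cite{DPW}.

For every $r<n$, de Lima and Pipoli~\cite{dLP} constructed an entire, strictly convex,
rotational $r$-translator, the \emph{$r$-bowl soliton}. They also classified the
$r$-translators which are invariant by rotations or translations. Rotational translators for
other speeds and ambient spaces are studied in~\cite{Ren,LF,Torres}, and half-space theorems
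for $r$-translators are proved in~\cite{ABS}. For fully nonlinear speeds with an entire bowl,
the uniqueness theorems known to us which do not assume symmetry concern speeds of homogeneity
one. They require convexity, together with prescribed asymptotics~\cite{RT} or with
noncollapsing and uniform two-convexity~\cite{CLV}.

In this paper, we show that \emph{every entire admissible $(n-1)$-translator in $\R^n\times\R$
is a translate of the $(n-1)$-bowl soliton} (Theorem~\ref{th-main}). The graph is not even
assumed to be bounded from below. As a consequence, we determine all the cases in which the
$r$-bowl soliton is the only entire admissible $r$-translator: this happens if and only if the
ambient space is Euclidean and $r=n-1$ (Theorem~\ref{th-range}). For scalar curvature flow in
$\R^4$, admissibility can be dropped (Theorem~\ref{th-scalar}).

Our general plan is Wang's: the level sets of the graph approximately evolve by a curvature
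flow, here the Gauss curvature flow, and they cannot be too eccentric if the graph is entire.
However, we have neither convexity nor curvature estimates. We use instead that the epigraph is
two-convex, so that Plateau problems can be solved inside it, as in the work of Meeks and
Yau~\cite{MY}. The resulting minimal discs play the role of the analytic discs in Bochner's
tube theorem, and show that the level sets are almost convex. Barriers then compare them with
exact Gauss curvature flows. Wang and Zhu~\cite{WZ} have recently proved that compact convex
ancient Gauss curvature flows sweeping out the whole space are shrinking spheres. We do not use
their theorem, since our blow-downs could be noncompact or collapsed. We exclude the former by
Chow's Harnack inequality. The latter are weighted flows in lower dimension, which we treat by
Caffarelli's localization argument and Alexandrov reflection. An improvement of flatness in the
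spirit of Savin~\cite{Savin} finishes the proof.

The paper is organized as follows. Section~\ref{sec-prelim} collects formulas and known facts.
In Section~\ref{sec-convex}, we prove the convexity properties of the sublevel sets, and in
Section~\ref{sec-comparison} we compare them with Gauss curvature flows. We show that they are
bounded in Section~\ref{sec-bounded}, and that they become round along a sequence of heights in
Section~\ref{sec-round}. The uniqueness theorems are proved in Section~\ref{sec-uniqueness}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Admissible translators}
All graphs are smooth and oriented by the upward normal. Thus the graph of $\varphi$ has
$\Theta=1/W$, where $W=\sqrt{1+|D\varphi|^2}$. We write $\sigma_r$ for the $r$-th elementary
symmetric function, so that $H_r=\sigma_r(k_1,\dots,k_n)$.

\begin{definition}
A graph is an \emph{admissible $r$-translator} if $H_r=\Theta$ and its principal curvatures lie
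in the cone $\Gamma_r=\{\sigma_1>0,\dots,\sigma_r>0\}$.
\end{definition}

We recall from~\cite{CNS} that $\Gamma_r$ is the component of $\{\sigma_r>0\}$ containing the
positive cone. Increasing the $k_i$ preserves $\Gamma_r$ and increases $\sigma_r$. In
particular, the difference of two admissible solutions obeys the maximum principle. In
$\Gamma_{n-1}$, one has
\begin{equation}\label{eq-2convex}
k_i+k_j>0\quad\text{for } i\ne j.
\end{equation}

Until the statement of Theorem~\ref{th-main}, we assume that $n\ge3$ and that the graph
$\Sigma$ of $u\colon\R^n\to\R$ is an admissible $(n-1)$-translator. We denote its open epigraph
by $E$, and set $\Omega_t=\{u<t\}$ and $\omega=|\s^{n-1}|$. Balls $B_\rho$ are centered at the
origin, and $c,C$ are positive constants which may change from line to line. In
Sections~\ref{sec-prelim}--\ref{sec-comparison}, they depend only on $n$.

The shape operator of the graph of $\varphi$ is $(I+D\varphi\otimes D\varphi)^{-1}D^2\varphi/W$.
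Hence the inequality $H_{n-1}<\Theta$ reads
\begin{equation}\label{eq-barrier}
\sigma_{n-1}(D^2\varphi)+\adj(D^2\varphi)(D\varphi,D\varphi)<W^n,
\end{equation}
where $\adj$ denotes the adjugate matrix. Where \eqref{eq-barrier} holds, $u-\varphi$ has no
local maximum.

\subsection{Support functions of horizontal sections}
For a function $h(\nu,z)$, with $\nu\in\s^{n-1}$ and $z\in\R$, set
\[
b=b[h]=\nabla^2h+hI,\qquad v=h_z,\qquad w=\sqrt{1+v^2},\qquad X=h\nu+\nabla h.
\]
If $b>0$, then $(\nu,z)\mapsto(X,z)$ parametrizes a hypersurface with outer normal
$(\nu,-v)/w$. In a frame formed by an orthonormal basis of $\nu^\perp$ and by $(v\nu,1)/w$, the
differentials of the position and of this normal are
\[
P=\begin{pmatrix}b&\nabla v\\0&w\end{pmatrix}\quad\text{and}\quad
P'=\begin{pmatrix}I/w&0\\-\nabla v^{T}/w^2&-v_z/w^2\end{pmatrix}.
\]
The derivative of $\det(P'+\ve P)/\det P$ at $\ve=0$ is $H_{n-1}$. So, for the inner normal,
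\begin{equation}\label{eq-support}
H_{n-1}=\frac{1+v^2+|\nabla v|^2-v_z\tr b}{w^{n+1}\det b},\qquad \Theta=\frac vw .
\end{equation}

\begin{proposition}\label{prop-contact}
The following assertions hold.
\begin{itemize}
\item[\rm i)] If the above hypersurface bounds a region of $\overline E$ and touches $\Sigma$,
then $1+v^2+|\nabla v|^2-v_z\tr b\ge vw^n\det b$ at the contact point.
\item[\rm ii)] Let $h$ be smooth in $\nu$, and $C^1$ and piecewise smooth in $z$. If
$x\cdot\nu-h(\nu,u(x))$ has the local maximum $0$ at $(x,\nu)$, then there is a matrix $b'$
such that, at $(\nu,u(x))$,
\[
0<b'\le b[h]\quad\text{and}\quad 1\le vw^n\det b'+v_z\tr b' .
\]
\end{itemize}
\end{proposition}

\begin{proof}
In (i), the principal curvatures of the hypersurface are at least those of $\Sigma$, so that
$H_{n-1}\ge\Theta$. In (ii), we have $\nu=vDu(x)$. The second fundamental form $A$ of the level
set through $x$ satisfies $-A(\xi,\xi)+2\xi\cdot\zeta-b(\zeta,\zeta)\le0$ for all
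$\xi,\zeta\perp\nu$, which forces $A>0$. Thus $\Sigma$ is described near this point by a support
function $h'\le h$, with equality at the point. It remains to apply \eqref{eq-support} to $h'$
and to take $b'=b[h']$.
\end{proof}

\subsection{The bowl soliton}
By \cite[Theorem 1]{dLP}, there is an entire, strictly convex, radial solution $U$, with
$U(0)=0$. Put $v=1/U'(\rho)$ and $y=v\rho^{n-1}$. Then \eqref{eq-support} gives
\[
(n-1)\rho^{3-2n}yy'=1-yw^n+\bigl(1+(n-1)^2\bigr)v^2 .
\]
For large $\rho$, the function $v$ is bounded, so $v^2\le Cy\rho^{1-n}$. Hence
$y'\le-c\rho^{2n-3}$ wherever $y\ge2$, and eventually $y\le2$. The right-hand side is then
$1-y+O(\rho^{2-2n})$. So, outside a band $|y-1|\le C\rho^{2-2n}$, the quantity $|y-1|$ decreases
at a rate of at least $c\rho^{2n-3}|y-1|$. Therefore $y=1+O(\rho^{2-2n})$, and
\begin{equation}\label{eq-bowl}
U(x)=|x|^n/n+\mathrm{const}+O(|x|^{2-n}).
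\end{equation}

\subsection{Gauss curvature flow}
By a \emph{flow} we mean a family $L_z$, $z\le T$, of smooth, positively curved convex bodies
of $\R^n$ whose support function $\psi$ satisfies $\psi_z\det b[\psi]=1$. This is the Gauss
curvature flow, with time $T-z$. For any $L_T$, it exists until it shrinks to a
point~\cite{Tso}. Flows preserve inclusion, and are invariant under multiplying lengths by
$\lambda$ and times by $\lambda^n$. The equation says that
\begin{equation}\label{eq-measure}
(\nu,z)\mapsto X(\nu,z)\ \text{ preserves measure}.
\end{equation}
In particular, $|L_{T-\tau}|=|L_T|-\omega\tau$. Chow's Harnack inequality~\cite{Chow} states
that
\begin{equation}\label{eq-harnack}
\psi_{zz}\le\frac{n-1}{n}\,\frac{\psi_z}{T-z},
\end{equation}
that is, $\psi$ is a concave function of $(T-z)^{1/n}$.

We shall often use the following consequences of John's lemma. A convex body which contains a
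unit ball and has bounded volume has bounded diameter. If $K'\subset K$ are convex bodies and
$|K'|/|K|\to1$, then $K\subset K'+o(1)(K-K)$.

\section{Convexity Properties of Sublevel Sets}\label{sec-convex}

We first consider the part of $\Omega_t$ which contains large balls. Set
\[
g_\rho(s)=-2^n\rho^{2-n}\log(1-s^2/\rho^2),\qquad
M_\rho(p)=\max_{|y|<\rho}\bigl(u(p+y)-g_\rho(|y|)\bigr).
\]

\begin{proposition}\label{prop-thick}
There is $\rho_0=\rho_0(n)$ such that $M_\rho$ has convex sublevel sets for all $\rho\ge\rho_0$.
\end{proposition}

\begin{proof}
Suppose that $M_\rho(p),M_\rho(q)\le t$. Let $\varphi=t+g_\rho(s)$, where $s$ is the distance to
the line $pq$. With $\kappa=2^n\rho^{2-n}$ and $a=g_\rho'/s=2\kappa/(\rho^2-s^2)$, we have
$g_\rho''=a+g_\rho'^2/\kappa$. So the left side of \eqref{eq-barrier} is
$a^{n-1}+a^{n-2}g_\rho'^2/\kappa$. For $s\le\rho/2$, this is at most $C\rho^{-2}W^2$. For
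$s\ge\rho/2$, we have $a\le2W/\rho$, and it is at most $((2/\rho)^{n-1}+1/4)W^n$. Thus
\eqref{eq-barrier} holds for large $\rho$.

Consider the solid cylinder of radius $\rho$ and axis $[p,q]$. We have $u\le\varphi$ on its two
bases, and $\varphi=+\infty$ on its side. Hence $u\le\varphi$ in the cylinder. Together with the
hypothesis, this gives $u\le t+g_\rho(\dist(\cdot,[p,q]))$ in the $\rho$-neighborhood of
$[p,q]$, so that $M_\rho\le t$ on $[p,q]$.
\end{proof}

\begin{definition}
Write $M=M_{\rho_0}$. The \emph{core} of $\Omega_t$ is the open convex set $Q_t=\{M<t\}$.
\end{definition}

Clearly $Q_t\subset\Omega_t$, and $p\in Q_t$ whenever $B_{\rho_0}(p)\subset\Omega_t$. Adding a
constant to $u$, we assume that $0\in Q_0$. Since $u$ is entire,
\begin{equation}\label{eq-R}
R(t):=\dist(0,\partial Q_t)\to\infty\quad\text{as } t\to\infty.
\end{equation}

The next result controls the thin parts of $\Omega_t$. It is essential that it involves only
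the diameter of the path, and not its length.

\begin{proposition}\label{prop-plateau}
Let $p$ and $q$ be joined by a path in $\Omega_t$ whose convex hull $Z$ has diameter $D$. Set
$l=|p-q|$, and suppose that $B_\rho(p)\subset\Omega_t$, where $0<\rho\le l$. Then, for all
$\lambda\in(0,1)$ and $\beta\ge\log(D/l)$, there is a point
\[
x\in(1-\lambda)q+\lambda p+C\exp(-\beta)(Z-Z)\quad\text{with}\quad
B_{c\lambda^2\rho}(x)\subset\Omega_{t+C(\beta+1)l}.
\]
\end{proposition}

\begin{proof}
We may assume that the path is a simple polygonal arc $\gamma$. For large $a_*$, the boundary of
$\gamma\times[t,t+a_*]\subset E$ is a Jordan curve $\Gamma$.

\emph{Step 1: $\Gamma$ bounds a minimal disc in $E$.} Let $B\subset\R^{n+1}$ be a ball centered
at the origin containing $\gamma\times[t,t+a_*]$. Let $\delta$ be the signed distance to
$\Sigma$, negative in $E$. On $\overline E\cap2\overline B$, consider
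$\Phi=\chi(\delta)+\chi_1(|\cdot|^2)$. Here $\chi(\delta)=\exp(-1/(\delta+\delta_0))$ for
$\delta>-\delta_0$ and $\chi=0$ otherwise, while $\chi_1$ is smooth, convex and nondecreasing,
and the second term vanishes exactly on $\overline B$. If $\delta_0$ is small, then $\Phi=0$ on
$\gamma\times[t,t+a_*]$, and $\chi''/\chi'$ is large. So, by \eqref{eq-2convex}, $D^2\Phi$ has
positive trace on every $2$-plane at the points where $\Phi>0$ (cf.~\cite{HL}). For small
$\ve$, the set $\{\Phi\le\ve\}$ is a compact subset of $E\cap2B$.

Minimize the Dirichlet energy among the $H^1$ maps from the disc to $\{\Phi\le\ve\}$ whose
traces parametrize $\Gamma$ monotonically. The constraint is weakly closed and invariant under
reparametrization. Hence the classical direct method~\cite[Chapter 4]{DHS} gives a weakly
conformal minimizer $Y$. The flow of $-D\Phi$ is an admissible variation, so
$\int\sum_iD^2\Phi(Y_i,Y_i)\le0$. It follows that $DY=0$ almost everywhere on
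$\{\Phi\circ Y>0\}$, and so $\Phi\circ Y=0$. Thus the constraint is inactive, and $Y$ is a
conformal harmonic map into $E$. By the classical theory, $Y$ is continuous on the closed disc,
maps the circle homeomorphically onto $\Gamma$, and extends by reflection across the segments
of $\Gamma$.

\emph{Step 2: the disc is almost a flat strip.} Parametrize $Y$ conformally on a rectangle
$\{0\le s\le a,\ 0\le y\le a_*\}$, so that the sides $s=0$, $s=a$ and $y=0$ go to the vertical
segments over $q$ and $p$ and to $\gamma\times\{t\}$. The last coordinate of $Y$ is harmonic. It
is constant on the horizontal sides and, by reflection, has zero normal derivative on the
vertical ones. Therefore
\[
Y=(x(s,y),t+y),\qquad |x_s|^2=1+|x_y|^2,
\]
where $x$ is harmonic with values in $Z$. The gradient estimate at the center gives
$1\le CD/\min\{a,a_*\}$, so $a\le CD$ when $a_*$ is large. The harmonic map
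$\tilde x=x-q-(s/a)(p-q)$ has values in $Z-Z$ and vanishes on the vertical sides. Composing it
with linear functionals, we find that, for $a\le y\le a_*/2$ and $k=1,2$,
\begin{equation}\label{eq-decay}
\tilde x\in C\exp(-y/a)(Z-Z),\qquad |D^k\tilde x|\le CDa^{-k}\exp(-y/a).
\end{equation}
Evaluating $|x_s|^2=1+|x_y|^2$ at $y=a_*/2$, we see that $l/a\to1$ as $a_*\to\infty$. Fix $a_*$
so large that $l/2\le a\le2l$ and $a_*\ge2(\beta+5)a$. Put $y_0=(\beta+3)a$. On the rectangle
$\mathcal R=\{|y-y_0|\le2a\}$, we have $|D^2Y|\le C/a$.

\emph{Step 3: thickening.} For $\mu\in[0,c]$, let
\[
f=\mu\rho\left(\frac{s^2}{a^2}-\frac{(y-y_0)^2}{2a^2}\right).
\]
We claim that $\dist(Y,\Sigma)>f$ on $\mathcal R$. This holds for $\mu=0$. It also holds on
$\partial\mathcal R$, because $f\le0$ on three sides and $B_\rho(p)\times[t,\infty)\subset E$.
If the claim fails, then for a first $\mu$ there is equality at an interior point. Let $\nu$ be
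the unit vector from $Y$ to a nearest point of $\Sigma$. The surface $Y+f\nu$ lies locally in
$\overline E$ and touches $\Sigma$. At the contact point, $\nu\cdot Y_i=-f_i$, and its metric is
$g_{ij}=|Y_y|^2\delta_{ij}-f_if_j$, with $|Y_y|\ge1$. By \eqref{eq-2convex},
$g^{ij}(\nu\cdot Y_{ij}+f_{ij})<0$. Since $Y$ is harmonic, we get
\[
\mu\rho/a^2=\Delta f\le C|Df|^2\bigl(|D^2Y|+|D^2f|\bigr)\le C(\mu\rho)^2/a^3,
\]
which is false for small $c$. This proves the claim. By the claim and \eqref{eq-decay}, the
point $x(\lambda a,y_0)$ has the required properties.
\end{proof}

In particular, for every $\ve>0$ there is $C_\ve$ with the following property. If
$R(t)\ge C_\ve$, and $q$ is joined to $0$ by a path in $\Omega_t$ with convex hull $Z$, then
\begin{equation}\label{eq-thin}
q\in Q_{t+C_\ve\diam Z}+\ve(Z-Z).
\end{equation}
This is trivial if $|q|<R(t)$. Otherwise, take $p=0$, $\lambda=\ve/2$,
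$\rho=\rho_0/(c\lambda^2)$ and $\beta=\log(2CD/(\ve l))$, and note that $l\log(D/l)\le D$.

\section{Comparison with Gauss Curvature Flow}\label{sec-comparison}

In the next two propositions, $C_1=C_1(n)$ is large, $s>0$ is smaller than a dimensional
constant, and $\eta,\rho>0$ satisfy
\begin{equation}\label{eq-parameters}
s(s\rho)^{n-2}\min\{\eta,s\rho\}\ge C_1 .
\end{equation}

\begin{proposition}\label{prop-inner}
Let $\tau\ge0$, $\beta\ge\log(1/s)$ and $\tau'=(1+C_1s)(\tau+2\beta\eta)$. Let $L_z$,
$z\in[T-\tau',T]$, be a flow such that $|X(\nu,z)-X(\nu,z')|\le s\eta$ for all $\nu,z,z'$. If
$(1-s)L_T+s\overline B_\rho(p)\subset\Omega_T$, then
\[
(1-s)L_{T-\tau'}+sB_{(1-\exp(-\beta))\rho}(p)\subset\Omega_{T-\tau}.
\]
\end{proposition}

\begin{proof}
Extend $\psi$ to $z<T-\tau'$ so that it is independent of $z$ there, and set
$\bar\psi(\nu,z)=\int_0^\infty\psi(\nu,z-\eta y)\exp(-y)\,dy$. Then
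$\psi(\cdot,T-\tau')\le\bar\psi\le\psi$ and $\eta\bar\psi_z=\psi-\bar\psi$. Hence
$\bar\psi_{zz}\ge-\bar\psi_z/\eta$ and $|\nabla\bar\psi_z|\le s$. Since $(v\det b)^{1/n}$ is
concave in $(v,b)$, we also have $\bar\psi_z\det b[\bar\psi]\ge(1-s)^n$ for
$z\ge T-\tau'+\beta\eta$.

Put $\rho_1=s\rho/2$, $\kappa=\min\{\eta,\rho_1\}$, $z_0=T-\tau-\beta\eta$ and
$q(z)=\rho_1\sqrt{1-\exp((z_0-z)/\kappa)}$. One checks that
$-q''\le(q'+q'^2+2q'^3)/\kappa$. For $z\in[z_0,T]$, define
\[
h(\nu,z)=(1-s)\bar\psi\bigl(\nu,T-(1+C_1s)(T-z)\bigr)+s\,p\cdot\nu+\rho_1+q(z).
\]
Then $b\ge\rho_1I$ and $-v_z\le Cvw^2/\kappa$. Writing $\mathcal P=vw^n\det b$ and using
\eqref{eq-parameters}, we obtain
\begin{gather*}
1\le(1-4s)\mathcal P,\qquad |\nabla v|^2\le s\mathcal P,\qquad
v^2\le\rho_1^{1-n}\mathcal P\le s\mathcal P,\\
-v_z\tr b\le C\rho_1^{2-n}\kappa^{-1}\mathcal P\le s\mathcal P.
\end{gather*}

Consider the compact solid whose horizontal sections have support functions $h(\cdot,z)$. A
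high vertical translate of it lies in $E$. Lower this translate to the original position. A
first contact with $\Sigma$ cannot occur on the top, by hypothesis. It cannot occur on the side,
by Proposition~\ref{prop-contact}-(i) and the above inequalities. Near any point $(x_0,z_0)$ of
the bottom, the solid contains the region $|x-x_0|\le q(z)$, whose boundary has principal
curvatures $2\kappa/\rho_1^2\le2/\rho_1$ at that point. A contact there would give
$1=H_{n-1}\le n(2/\rho_1)^{n-1}$, which is false. So the solid lies in $E$. Its section at
height $T-\tau$ contains the asserted set.
\end{proof}

As a consequence, for every $\ve>0$ there is $C_\ve$ such that any bounded convex set
$K\subset Q_T$ containing a ball of radius $C_\ve$ satisfies
\begin{equation}\label{eq-volume}
|K\cap Q_{T-\tau}|\ge(1-\ve)|K|-\omega\tau\quad\text{for all }\tau\ge0 .
\end{equation}
Indeed, let $\overline B_\rho(p)\subset K$, and let $L_T$ approximate $K$ from inside. Take $s$
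small, $\beta=\log(1/s)$ and $\eta=s|K|/\beta$. As $\diam K\le C\rho^{1-n}|K|$,
Proposition~\ref{prop-inner} applies for large $\rho$, and gives
\begin{equation}\label{eq-innerflow}
(1-s)L_{T-\tau'}+sp\subset K\cap Q_{T-\tau},\qquad \tau'=(1+C_1s)(\tau+2s|K|).
\end{equation}
This implies \eqref{eq-volume}, which is trivial if the flow vanishes before time $\tau'$.

\begin{proposition}\label{prop-outer}
Let $\OO\subset\R^n$ be open, and let $\D$ be a bounded component of $\Omega_T\cap\OO$. Let
$\tau\ge\eta$ and $\mu=1-C_1s$. Given a flow defined on $[T-\mu(\tau+\eta),T]$, set
$\psi^s=(1+s)\psi-s\rho$. Assume that, for all $\nu$,
\[
x\cdot\nu<\psi^s(\nu,T)\ \text{ on }\overline\D,\qquad
x\cdot\nu<\psi^s(\nu,T-\mu(\tau+\eta))\ \text{ on }\overline\D\cap\partial\OO .
\]
Then $x\cdot\nu<\psi^s(\nu,T-\mu(\tau-\eta))$ for all $\nu$ and all $x\in\D\cap\Omega_{T-\tau}$.
\end{proposition}

\begin{proof}
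Define $\theta$ on $[0,\infty)$ by $\theta(0)=0$, with $\theta'(y)$ equal to $\mu(y/\eta)^{n-1}$
on $[0,\eta]$, to $\mu$ on $[\eta,\tau]$, and to $\mu\exp((\tau-y)/\eta)$ on $[\tau,\infty)$.
Then $\theta(\tau)\ge\mu(\tau-\eta)$ and $\theta\le\mu(\tau+\eta)$. For
$h(\nu,z)=\psi^s(\nu,T-\theta(T-z))$, inequality \eqref{eq-harnack} gives
\[
\frac{v_z}{v}\le\frac{n-1}n\,\frac{\theta'}{\theta}-\frac{\theta''}{\theta'}\le\frac n\eta .
\]
We claim that $x\cdot\nu<h(\nu,u(x)+a)$ whenever $a\ge0$, $x\in\overline\D$ and $u(x)+a\le T$.
The case $a=0$ proves the proposition. The claim is vacuous for large $a$. If it fails, then for
the largest such $a$ there is a zero maximum, and by hypothesis it occurs at some $x\in\D$ with
$u(x)+a<T$. Proposition~\ref{prop-contact}-(ii) provides $b'>0$ with
$b'+s\rho I\le(1+s)b[\psi]$. Hence $v\det(b'+s\rho I)\le(1+s)^n\mu\le1-s$. In particular,
$v\le(s\rho)^{1-n}$ and $w^n\le1+s$. Since $n\ge3$, we conclude from \eqref{eq-parameters} that
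\[
1\le(1+s)v\bigl(\det b'+(s\rho)^{n-2}\tr b'\bigr)\le(1+s)v\det(b'+s\rho I)<1,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{prop-approx}
Let $T\to\infty$ along a sequence. For each $T$, let $\OO$ be an open convex set such that
$K=Q_T\cap\OO$ is bounded and contains $B_\rho$, with $\rho\to\infty$. Let $\D$ be the component
of $\Omega_T\cap\OO$ containing $0$. Let $L_z$ be a flow with $L_T\subset K$ and
$|L_T|/|K|\to1$, and let $\tau\ge0$ satisfy $\limsup\omega\tau/|K|<1$. Write $A\prec A'$ for
$A\subset A'+o(1)(K-K)$. Then:
\begin{itemize}
\item[\rm i)] $\D\prec K$.
\item[\rm ii)] $L_{T-\tau}\prec K\cap Q_{T-\tau}$.
\item[\rm iii)] If $\OO=\R^n$, then $Q_{T-\tau}\prec L_{T-\tau}$ and $|Q_T|=(1+o(1))\omega T$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $q$ be joined to $0$ by a path in $\D\cap(K+(K-K))$. This path has diameter $o(|K|)$.
By \eqref{eq-thin}, there is $x\in Q_{T+o(|K|)}$ with $x-q\in o(1)(K-K)$. Moving $x$ by a
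fraction $o(1)$ towards the centroid of $K$, we may assume that $x\in\OO$. The set
$K'=\conv(K\cup\{x\})$ then satisfies $K'\cap Q_T=K$, so \eqref{eq-volume} gives $|K|/|K'|\to1$.
Hence $q\in K+o(1)(K-K)$, uniformly in $q$. Consequently, no path in $\D$ starting at $0$ can
leave $K+(K-K)$, and (i) follows.

(ii) Use \eqref{eq-innerflow} with $s\to0$ slowly, and note that
$|L_{T-\tau'}|/|L_{T-\tau}|\to1$.

(iii) By (i), a dilation of the flow by a factor $1+o(1)$ about the centroid of $L_T$ has
$\overline\D$ in the interior of its initial body. Apply Proposition~\ref{prop-outer} to the
dilated flow, with $\eta=1$ and $s\to0$ slowly. This gives the inclusion. Since $Q_T$ is
bounded, $M$ is bounded from below, and \eqref{eq-volume} yields $|Q_T|\le(1+o(1))\omega T$.
Suppose that $|Q_T|\le(1-\ve)\omega T$ along a subsequence. We can then choose $\tau<T$ in
Proposition~\ref{prop-outer} so that the dilated flow has volume $3\omega$ at height
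$T-\mu(\tau-1)$. Its conclusion for $x=0$ says that this body contains $B_{s\rho/2}$, which is
absurd because $s\rho\to\infty$.
\end{proof}

We close this section with an analogue of Wang's width estimate~\cite{Wang}. It says that the
cores of an entire solution cannot be very flat around the origin.

\begin{proposition}\label{prop-flat}
Let $1\le m\le n-1$. The following two conditions cannot both hold as $t\to\infty$.
\begin{itemize}
\item[\rm i)] $R(t)=t^{o(1)}$.
\item[\rm ii)] There is an $m$-dimensional linear subspace $P=P(t)$ such that every point of
$P\cap B_{t^{1/m-o(1)}}$ is within distance $t^{o(1)}$ of $Q_t$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that they do. For large $t$, put $\gamma=1/(10n)$, $\delta=t^{-\gamma}$,
$\ell=t^{1/m-\gamma}$ and $R=R(t)\le t^\gamma$. Write $x=(x',x'')\in P\times P^\perp$, where
$P=P(t/2)$. The set $Q_{t/2}$ is convex and contains $B_3$. Contracting the points given by (ii)
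towards this ball by a factor $t^{-o(1)}$, we see that
$Q_{t/2}\supset\{|x'|\le\ell,\ |x''|\le1\}$. Define
\[
f=\delta+\frac{|x'|^2}{\delta\ell^2}+\frac{|x''|}{R},\qquad
\varphi=F(f),\qquad F(y)=\frac t2+\frac{ty}8+\frac{3t}8\exp\Bigl(\frac{y-1}\delta\Bigr).
\]
Since $f\ge|x'|/\ell+|x''|/R$, we have $\{f\le1\}\subset\overline Q_t$. So $M\le\varphi$ on the
boundary of $G=\{f<1,\ |x''|>1\}$.

In $G$, we have $t/8\le F'\le t/\delta$, $F''\le F'/\delta$ and $|Df|\ge1/R$. The eigenvalues of
$D^2f$ lie in $[0,1]$; one of them is $0$, and $m$ of them are $2/(\delta\ell^2)$. Hence the left
side of \eqref{eq-barrier}, divided by $|D\varphi|^n$, is at most
\begin{multline*}
\frac{\sigma_{n-1}(D^2f)}{F'|Df|^n}+\frac{F''\sigma_{n-2}(D^2f)}{F'^2|Df|^{n-2}}
+\frac{F'\sigma_{n-1}(D^2f)}{|Df|^{n-2}}\\
\le C\left(\frac{R^n}t+\frac{R^{n-2}}{\delta t}+\frac{tR^{n-2}}{\delta^{m+1}\ell^{2m}}\right)
\le Ct^{4n\gamma-1}<1 .
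\end{multline*}
Comparing $\varphi$ with each of the solutions $u(\cdot+y)-g_{\rho_0}(|y|)$, we get
$M\le\varphi$ in $G$. If $|x|\le(1-4\delta)R$, then $f\le1-2\delta$, and so $M(x)<3t/4$. Thus
$R(3t/4)\ge(1-4t^{-\gamma})R(t)$ for all large $t$. By iteration, $R$ is bounded, contradicting
\eqref{eq-R}.
\end{proof}

\section{Boundedness of Sublevel Sets}\label{sec-bounded}

We now exclude cores which look like paraboloids. The idea is that the tip of such a set would
slow down as it recedes, whereas the Harnack inequality forces it to accelerate.

\begin{proposition}\label{prop-bounded}
All the cores $Q_t$ are bounded.
\end{proposition}

\begin{proof}
Suppose that some core has a recession direction $\xi$, with $|\xi|=1$.

\emph{Step 1: normalization.} For every $\rho$, some core contains $B_\rho+[0,\infty)\xi$. Fix
$t\in\R$ and $\rho\ge C$. By \eqref{eq-volume}, for large $A$, half of the volume of
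$B_\rho+[0,A]\xi$ lies in $Q_t$. So all the cores are nonempty and have the same recession cone.
This cone contains no line, for otherwise every $Q_t$ would meet a fixed ball. We can therefore
choose a unit vector $\nu_0$ such that $y(x):=-x\cdot\nu_0$ is positive on all recession
directions. The sets $Q_t^a=Q_t\cap\{y<a\}$ are bounded, and there is $C_0$ such that
\begin{equation}\label{eq-cone}
|x|\le C_0(y(x)+C_0)\quad\text{on }Q_0.
\end{equation}

Define $\Lambda=\Lambda(T)$ by $|Q_0^\Lambda|=T$. Then $\Lambda\to\infty$, and the above tubes,
with $\rho$ arbitrarily large, show that $\Lambda=o(T)$. For $a\ge1$ and $t\ge0$, convexity and
\eqref{eq-volume} give
\begin{equation}\label{eq-caps}
caT\le|Q_{tT}^{a\Lambda}|\le(a^n+\omega t+o(1))T .
\end{equation}
We call \emph{normalized} the affine coordinates in which $Q_0^\Lambda$ lies between the balls
of radii $1$ and $n$ about the origin. In these coordinates, the sets in \eqref{eq-caps} stay
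bounded as $T\to\infty$. By \eqref{eq-cone}, Euclidean distances are at most $C\Lambda$ times
normalized ones.

Let $\gamma(t)=\sup_{Q_t}x\cdot\nu_0$. Any sequence $T\to\infty$ has a subsequence along which
the nondecreasing functions $t\mapsto\gamma(tT)/\Lambda$ converge pointwise to a function $g$,
with $g(0)=0$. By \eqref{eq-caps} and \eqref{eq-volume}, $g$ is finite on $\R$.

\emph{Step 2: $g$ is concave.} Fix $t_0<0<t_1$, then a small $\ve>0$, and then a large $a$.
Apply Proposition~\ref{prop-approx} at height $t_1T$, with $\OO=\{y<a\Lambda\}$. Let $L^+_z$ be
the flow obtained from $L_z$ by the dilation of factor $1+\ve$ in normalized coordinates,
starting at the same height. In these coordinates, $L^+_{t_1T}$ contains the
$\ve/2$-neighborhood of $L_{t_1T}$, and hence contains $\overline\D$ in its interior.

Every point of $\overline\D\cap\partial\OO$ is $o(1)$-close to some $x\in L_{t_1T}$ with
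$|x|\ge ca$, still in normalized coordinates. The body $L^+_{t_1T}$ contains $B_{\ve/2}(x)$ and
the points $(1\pm\ve)x$. So every half-space meeting $B_{\ve/4}(x)$ cuts from it a piece of
normalized volume at least $c\ve^na$. For large $a$, this exceeds the volume lost by the flow
down to height $(t_0-1)T$. Therefore $B_{\ve/4}(x)\subset L^+_{(t_0-1)T}$, and
Proposition~\ref{prop-outer} applies to $L^+$, with $\eta=1$ and $s\to0$ slowly.

Let $G(t)$ be a subsequential limit of $\psi(\nu_0,tT)/\Lambda$, where $\psi$ is the support
function of $L$. Propositions~\ref{prop-approx}-(ii) and~\ref{prop-outer} give, for
$t\in[t_0,t_1)$,
\begin{equation}\label{eq-G}
G(t)\le g(t)\le G\bigl(t_1-(1+\ve)^{-n}(t_1-t)\bigr)+C\ve,
\end{equation}
with $C$ independent of $\ve$ and $a$. As $\ve\to0$, the functions $G$ thus converge to $g$ at
its continuity points. By \eqref{eq-harnack}, $g$ is a concave function of $(t_1-t)^{1/n}$.
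Letting $t_1\to\infty$, we conclude that $g$ is concave.

\emph{Step 3: a pointed tip moves.} Let $t\in\{0,1\}$. Assume that $g(t)=0$, and that there is
$C_2$ such that, for every $a$,
\begin{equation}\label{eq-pointed}
|x|\le C_2\,y(x)+o(\Lambda)\quad\text{on }Q_{tT}^{a\Lambda}.
\end{equation}
We claim that $g(t-1)<0$. Suppose not, and take the flow of Step 2 with $t_0=-1$ and $t_1=2$. By
Proposition~\ref{prop-approx}-(ii), \eqref{eq-pointed} holds on $L_{tT}$. By \eqref{eq-G},
$L_{(t-1/2)T}$ has a point $x_*$ with $y(x_*)\le C\ve\Lambda$, and so $|x_*|\le C\ve\Lambda$.
Consider the points $x=X(\nu,z)$ with $|\nu-\nu_0|\le1/(2C_2)$ and $z/T\in[t-1/2,t]$. They
satisfy
\[
-C\ve\Lambda\le x_*\cdot\nu\le x\cdot\nu\le-y(x)/2+o(\Lambda).
\]
So they lie in the slab $|y|\le C\ve\Lambda$, and within normalized distance $o(1)$ of
$Q^\Lambda_{tT}$. Hence they fill a volume of at most $C\ve T$. By \eqref{eq-measure}, this
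volume is at least $cT$. For small $\ve$, this is a contradiction.

\emph{Step 4: conclusion.} By \eqref{eq-cone} and Step 3, $g(-1)<0$, and by concavity
$g(-2)\le2g(-1)$. As the sequence was arbitrary, $-\gamma(-T)$ is comparable to $\Lambda(T)$,
and $\liminf\gamma(-2T)/\gamma(-T)\ge2$. Therefore $\Lambda=T^{1-o(1)}$.

The convex set $Q_T^{a\Lambda}$ contains $B_1$ and $[0,c\Lambda]\xi$, and has volume $O(T)$. So
it lies within distance $O(T/\Lambda)=T^{o(1)}$ of the line $\R\xi$. In particular,
$R(T)=T^{o(1)}$. If $g(1)=0$, then \eqref{eq-pointed} holds for $t=1$, and Step 3 gives
$g(0)<0$, which is false. Hence $\gamma(T)\ge c\Lambda$ for all large $T$. It follows that every
point of $[-c\Lambda,c\Lambda]\xi$ is within distance $T^{o(1)}$ of $Q_T$. This contradicts
Proposition~\ref{prop-flat} for $m=1$.
\end{proof}

From now on, $\D_T$ denotes the component of $\Omega_T$ containing $0$. By
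Proposition~\ref{prop-approx}-(i), it is bounded.

\section{Asymptotic Roundness}\label{sec-round}

The cores could still become degenerate as $T\to\infty$. Their affine limits are described by
the following notion. Fix $m\in\{1,\dots,n\}$ and $c_0>0$, and let $\sigma$ be the uniform
probability measure on $\s^{m-1}$.

\begin{definition}
A \emph{weighted flow} consists of an open convex set $\U\subset\R^m$, a convex function $f$ on
$\U$, and a function $J>0$ on $\U$ with $J^{1/n}$ concave, such that:
\begin{itemize}
\item for every $t>0$, the set $F_t=\{f<t\}$ is bounded, has $0$ in its closure, and contains a
ball of radius $c_0\diam F_t$;
\item the map $(Df/|Df|,f)$ pushes $J\,dx$ forward to $\sigma\times dt$ on
$\s^{m-1}\times(0,\infty)$.
\end{itemize}
\end{definition}

We extend $J$ by zero, write $J(A)=\int_AJ$, and denote by $h(\cdot,t)$ the support function of
$F_t$, which is concave in $t$. Since $J(F_t)=t$, the sets $F_t$ shrink to $\{0\}$ as $t\to0$,
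and $\ell_t=\diam F_t\to\infty$ as $t\to\infty$. For almost every $(\nu,t)$, the set
$\overline F_t$ has a unique point $X(\nu,t)$ with outer normal $\nu$; this point lies in $\U$,
and there $f=t$ and $|Df|=1/h_t$. The map $X$ pushes $\sigma\times dt$ forward to $J\,dx$.

The \emph{rescaling at $t$} is the weighted flow $(f(\ell_tx)/t,\ \ell_t^mJ(\ell_tx)/t)$. By
convexity, $tF_1\subset\overline F_t$ for $t\le1$, and $F_t\subset t\overline F_1$ for $t\ge1$.
Also, gradients of convergent convex functions converge almost everywhere. Consequently, the
class of weighted flows with $\ell_1=1$ is compact, for Hausdorff convergence of the sets $F_t$
and locally uniform convergence of $f$ and $J$.

\begin{proposition}\label{prop-weighted}
For every weighted flow, $\U=\R^m$, the weight $J$ is constant, and $F_t\supset B_{c\ell_t}$,
where $c=c(n,c_0)>0$.
\end{proposition}

\begin{proof}
It suffices to show that $0$ is always an interior point of $F_1$. Indeed, compactness and
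rescaling then give $F_t\supset B_{c\ell_t}$. So $\U=\R^m$, and the positive concave function
$J^{1/n}$ is constant.

\emph{Step 1: reduction to a cone.} The sets $F_1$ and $\U$ generate the same closed cone, whose
solid angle is lower semicontinuous on our compact class. Take a weighted flow which minimizes
this angle, and suppose that its cone is not $\R^m$. A limit of its rescalings as $t\to\infty$
lies in the recession cone of $\overline\U$, which is contained in $\overline\U$. By minimality,
$\overline\U$ is itself a cone. By concavity, $J(x+y)\ge J(x)$ for all $y\in\overline\U$.

Let $V=\overline\U\cap(-\overline\U)$. The interior of a pointed solid cone meets the interior
of its dual. So there is a unit vector $\xi\in\U$ such that $x_1:=x\cdot\xi$ vanishes on $V$ and
is positive on $\overline\U\setminus V$.

By the coarea formula, for almost every $t$, the Gauss map pushes $J\,dS$ on
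$\partial F_t\cap\U$ forward to $d\sigma/h_t$. After rescaling, we assume that this holds for
$t=1$.

\emph{Step 2: if $x_0\in\overline F_1\cap V$, then $x_0+\ve\xi\in F_1$ for some $\ve>0$.} We use
Caffarelli's localization argument~\cite{Caf1}, in the version for doubling measures of Jhaveri
and Savin~\cite{JS}. If the assertion fails, $F_1$ has an outer normal $\nu$ at $x_0$ with
$\nu\cdot\xi\ge0$. As $\xi$ is interior to the cone generated by $F_1$, we have
$\nu\cdot x_0=h(\nu,1)>0$. In particular, $x_0\ne0$ and $m\ge2$. On $x_0^\perp$, define
\[
g(p)=h(p+x_0/|x_0|,1)-|x_0|\ge0 .
\]
The convex set $\mathcal N=\{g=0\}$ contains a ray, since $\nu-s\xi$ is an outer normal at $x_0$
for all $s\ge0$. It contains no line, since $F_1$ is open.

For directions $\nu'$ with $\nu'\cdot x_0>0$, the concave function $h(\nu',\cdot)$ increases
from $0$ to $\infty$. So $h_t(\nu',1)$ is locally bounded between positive constants. Almost no
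point of $\partial F_1\cap\partial\U$ has such a normal, and $J$ is invariant in the direction
$x_0$. Hence, for Borel subsets $Z$ of a fixed bounded subset of $x_0^\perp$,
\begin{equation}\label{eq-MA}
c|Z|\le J(\partial g(Z))\le C|Z|,
\end{equation}
where $\partial g$ is the subdifferential, and $J$ is now integrated over $x_0^\perp$.

Choose an exposed point $p_0$ of $\mathcal N$, and $y\in x_0^\perp$ with $y\cdot(p-p_0)<0$ on
$\mathcal N\setminus\{p_0\}$. The recession cone of $\mathcal N$ is the polar cone of the
projection of $F_1$, so $y\in\overline\U$. Let $Z$ be the set where
$g-\ve(y\cdot(p-p_0)+1)$ is negative. As $\ve\to0$, the set $Z$ stays bounded, its width in $y$
(the oscillation of $y\cdot p$) is at least $1$, and $\delta:=\sup_Zy\cdot(p-p_0)\to0$. The
function defining $Z$ is equal to $-\ve$ at $p_0$, and is at least $-2\ve$ on $Z$.

Let $\bar p$ be the centroid of $Z$, and set $Z'=(Z+\bar p)/2$ and $G=4\ve(Z-\bar p)^\circ$,
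where $\circ$ denotes the polar body. By convexity,
\[
\partial g(Z')\subset\ve y+G,\qquad
\partial g(\overline Z)\supset\ve y+\ve(Z-p_0)^\circ
\supset\ve y+\frac{G}{8m}+\Bigl[0,\frac{\ve}{2\delta}\Bigr]y .
\]
The last inclusion holds because $Z-p_0\subset m(Z-\bar p)$ and $y/\delta\in(Z-p_0)^\circ$.
Since $G-G\subset mG$ and $\sup_Zy\cdot(p-\bar p)\ge1/m$, the translates of $G/(8m)$ by the
multiples of $m\ve y$ are disjoint. The monotonicity of $J$ along $y$ and the concavity of
$J^{1/n}$ now give
\[
J(\partial g(\overline Z))\ge\frac1{2m\delta}\,J\Bigl(\ve y+\frac G{8m}\Bigr)
\ge\frac c\delta\,J(\ve y+G)\ge\frac c\delta\,J(\partial g(Z')).
\]
As $|Z|=2^{m-1}|Z'|$, this contradicts \eqref{eq-MA} when $\ve\to0$.

\emph{Step 3: reflection.} By Step 2 and compactness, there is $\lambda>0$ such that the
midpoints of all chords of $F_1$ parallel to $\xi$ satisfy $x_1\ge\lambda$. Denote by a
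superscript $*$ the objects obtained by reflection in the hyperplane $x_1=\lambda$, and set
$f=+\infty$ outside $\U$. On $\U_-=\U\cap\{x_1<\lambda\}$, we have $J\le J^*$. The sets
$W_t=\U_-\cap\{f<t\le f^*\}$ satisfy $W_1=\emptyset$. So, for $t<1$,
\[
J(W_t)=J(P_2)-J(P_1),\qquad
\begin{aligned}
P_1&=\U_-\cap\{f<f^*,\ t\le f<1\},\\
P_2&=\U_-\cap\{f<f^*,\ t\le f^*<1\}.
\end{aligned}
\]
Take a generic $(\nu,s)$ with $X^*(\nu,s)\in P_2$. This point is interior to $F_s$. So a
maximizer of $x\cdot\nu$ over $\overline F_s\cap\{x_1\le\lambda\}$ lies outside
$\overline{F_s^*}$. It is not on the hyperplane, where the two bodies coincide. It is therefore
a maximizer over all of $\overline F_s$, that is, it is $X(\nu,s)$. Thus $X(\nu,s)\in P_1$. It
follows that $J(P_2)\le J^*(P_2)\le J(P_1)$, and $J(W_t)=0$. However, $F_t$ shrinks to $\{0\}$,
so $W_t=F_t$ for small $t$. This contradiction finishes the proof.
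\end{proof}

\begin{proposition}\label{prop-round}
Along some sequence $T\to\infty$, the set $\D_T$ lies between two concentric balls of radii
$(1\pm o(1))(nT)^{1/n}$.
\end{proposition}

\begin{proof}
Let $a_1(T)\ge\dots\ge a_n(T)$ be the semiaxes of the John ellipsoid of $Q_T$, and put
$a_{n+1}=0$. Up to dimensional factors, they are nondecreasing in $T$. Let $m$ be the least
integer with $\liminf a_{m+1}/a_1=0$. Then $a_m\ge ca_1$ for all large $T$.

Take any sequence $T\to\infty$ with $a_{m+1}/a_1\to0$. In coordinates along the axes, let
$A={\rm diag}(a_1,\dots,a_1,a_{m+1},\dots,a_n)^{-1}$. By Proposition~\ref{prop-approx}-(iii),
along a subsequence, $AQ_{tT}$ converges for every $t>0$ to a convex body $\mathbf Q_t$, whose
volume is proportional to $t$. On the interior $\mathbf Q$ of $\bigcup_t\mathbf Q_t$, define
$f(x)=\inf\{t:x\in\mathbf Q_t\}$.

For any $t_1$, Proposition~\ref{prop-approx} shows that the $\mathbf Q_t$, $t\le t_1$, are also
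the limits of $AL_{tT}$, where $L$ is a flow starting at height $t_1T$. By \eqref{eq-harnack},
the functions $(t_1-f_T)^{1/n}$ are concave, where $f_T=t$ on $\partial(AL_{tT})$. Hence
$Df_T\to Df$ almost everywhere and, letting $t_1\to\infty$, $f$ is convex. The normal of $AL_z$
at $AX(\nu,z)$ is parallel to $A^{-1}\nu/a_1$, which converges to the projection of $\nu$ on
$\R^m$. So, by \eqref{eq-measure}, $(Df/|Df|,f)$ pushes Lebesgue measure on $\mathbf Q$ forward
to a multiple of $\sigma\times dt$ on $\s^{m-1}\times(0,\infty)$.

In particular, $f$ depends only on the first $m$ coordinates, and the fibers of $\mathbf Q$ over
its projection $\U\subset\R^m$ are bounded. Let $J$ be the appropriate multiple of their volume.
By the Brunn--Minkowski inequality and the bound $a_m\ge ca_1$, the triple $(\U,f,J)$ is a
weighted flow, with $c_0$ independent of the sequence. So Proposition~\ref{prop-weighted}
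applies to it.

\emph{Case $m<n$.} The convex set $\overline{\mathbf Q}$ has bounded fibers and projects onto
$\R^m$. It is therefore the sum of an $m$-dimensional subspace and of its fiber over $0$, which
lies in $\mathbf Q_1$. Also, $|F_t|=t|F_1|$. Thus, for each fixed $t>1$, eventually along the
sequence,
\begin{equation}\label{eq-growth}
a_{m+1}(tT)\le Ca_{m+1}(T),\qquad a_1(tT)\ge ct^{1/m}a_1(T),
\end{equation}
where $c$ and $C$ depend neither on $t$ nor on the sequence. So, for each $t$, \eqref{eq-growth}
holds whenever $T$ is large enough and $a_{m+1}(T)/a_1(T)$ is small enough. If $t$ is large,
\eqref{eq-growth} halves this ratio, and can be iterated. It follows that $a_{m+1}/a_1\to0$ as
$T\to\infty$, and that $a_{m+1}=O(T^{\log C/\log t})$ for every large $t$. Hence
$a_{m+1}=T^{o(1)}$, and $a_1=T^{1/m-o(1)}$, because $|Q_T|$ is comparable to $T$.

Now every sequence $T\to\infty$ is of the above kind. So, for all large $T$, the projection of
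$Q_T$ on the span of its $m$ longest axes contains the disc of radius $ca_1$ about $0$. Since
$Q_T$ lies within distance $Ca_{m+1}$ of this subspace, we contradict
Proposition~\ref{prop-flat}.

\emph{Case $m=n$.} We use Firey's entropy (cf.~\cite{GN}). Since $J$ is constant,
\[
\int_0^t\!\!\int\frac h{h_t}\,d\sigma\,dt=\int_{F_t}(x\cdot Df)J\,dx
=n\int_{F_t}(t-f)J\,dx=\frac{nt^2}2 .
\]
By the Cauchy--Schwarz inequality, $\int h_t/h\,d\sigma\ge1/(nt)$ for almost every $t$. So
$\int\log(t^{-1/n}h)\,d\sigma$ is nondecreasing, and it is bounded by
Proposition~\ref{prop-weighted}. It is therefore constant for any limit of the rescalings as
$t\to\infty$. For such a limit, the equality case gives $h_t=h/(nt)$. Thus the surface area
measure of $F_1$ is a multiple of $d\sigma/h$, with $h>0$. By Caffarelli's regularity
theory~\cite{Caf1,Caf2}, $\partial F_1$ is smooth and strictly convex, and its Gauss curvature
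is a multiple of its support function. By the theorem of Choi and Daskalopoulos~\cite{CD,BCD},
such a closed hypersurface is a sphere. A diagonal argument gives a sequence along which $Q_T$
converges, after scaling, to a ball. The result now follows from
Proposition~\ref{prop-approx}.
\end{proof}

\section{Uniqueness Results}\label{sec-uniqueness}

We measure the distance from $u$ to the bowl solitons by the nondecreasing function
\[
\E(T)=\min_{p\in\R^n}\ \osc_{\D_T}\bigl(u-U(\cdot-p)\bigr)
=\min_{p\in\R^n}\ \osc_{\partial\D_T}U(\cdot-p).
\]
The second equality follows from the maximum principle. By Proposition~\ref{prop-round} and
\eqref{eq-bowl}, we have $\liminf\E(T)/T=0$.

\begin{proposition}\label{prop-improve}
There are $\lambda,\ve_0\in(0,1)$ such that, if $T\ge1/\ve_0$ and $\E(T)\le\ve_0T$, then
\[
\E(\lambda T)\le\frac\lambda2\max\{\E(T),T^{-1/(2n)}\}.
\]
\end{proposition}

\begin{proof}
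Fix $\lambda\in(0,1/4)$, and a sequence $T\to\infty$ with $\E(T)/T\to0$. Let $e$ denote the
above maximum. It suffices to prove that
\begin{equation}\label{eq-goal}
\E(\lambda T)\le(C(n)\lambda^2+o(1))\,e .
\end{equation}
Put $R=(nT)^{1/n}$ and $d=eR^{1-n}$. As $n\ge3$ and $e\ge cR^{-1/2}$, we have
\begin{equation}\label{eq-scales}
R^{2-n}\le CR^{-1/2}e,\qquad \sqrt{dR}\le CR^{-1/4}e,\qquad \log(R/d)\le C\log R .
\end{equation}

Translate so that the optimal $p$ is the origin. Then $|u-U-c_1|\le e$ on $\D_T$, for some
constant $c_1$. Since $u$ is negative somewhere in $\D_T$, we have $c_1\le e$, and $\D_T$
contains the ball $\{U+c_1<T-e\}$. Since $M$ is bounded from below, $c_1\ge-e-C$. By
\eqref{eq-bowl} and \eqref{eq-scales}, there is a shrinking sphere
$\rho(z)=(n(z-c_2))^{1/n}$, with $c_2=o(T)$, such that
\begin{equation}\label{eq-rough}
B_{\rho(z-2e)}\subset\D_T\cap\Omega_z\subset B_{\rho(z+2e)}\quad\text{for }z\in[\lambda T/4,T].
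\end{equation}
Let $L_z$ be a flow such that $L_T$ contains $\overline\D_T$ in its interior and is within
distance $o(d)$ of $\conv\D_T$. Then $L_z$ lies between the balls $B_{\rho(z\pm3e)}$.

\emph{Step 1: regularity of the flow.} We use the small perturbation theorem of Yu
Wang~\cite[Corollary 1.2]{YuWang}. It concerns equations $f_t=F(D^2f,Df)$, where $F$ is
nondecreasing in $D^2f$, and is smooth and uniformly elliptic near the jets of a given smooth
solution. It states that any solution which is sufficiently $C^0$-close to the given one on a
parabolic cylinder is $C^2$-close to it, and bounded in $C^{2,\alpha}$, on the half cylinder.

Near height $z$, write the boundary of the flow locally as a graph. Divide tangential lengths by
$\kappa R$, normal lengths by $\kappa^2R$, and time by $\kappa^2R^n=c(\lambda)(T-z)$. The
equation becomes $f_t=(1+\kappa^2|Df|^2)^{-n/2}\det D^2f$, where the determinant is extended by
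zero outside the positive matrices. The $C^0$ distance to the spherical solution is
$O(e/(T-z))$. So the theorem applies for $\lambda T/4\le z\le T-Ae/2$, if $A=A(\lambda)\ge20$ is
large. Together with the Schauder estimates, it gives, in this range,
\begin{equation}\label{eq-smooth}
\begin{gathered}
cRI\le b[\psi]\le CRI,\qquad cR^{1-n}\le\psi_z\le CR^{1-n},\\
\psi_z^2+|\nabla\psi_z|^2+R|\psi_{zz}|\le CR^{2-n}/(T-z).
\end{gathered}
\end{equation}
In Steps 1--3, constants may depend on $\lambda$.

\emph{Step 2: the initial layer.} Fix a small $s>0$, and put $\rho=\rho(T-2e)$, so that
$B_\rho\subset\D_T\subset B_{\rho+Cd}$. Let $q\in\D_T$, $p\in B_{\rho-d}$ and $x=(1-s)q+sp$.
Then
\[
|x|^2=(1-s)|q|^2+s|p|^2-s(1-s)|p-q|^2 .
\]
So $x\in B_\rho$, unless $d\le|p-q|\le C\sqrt{dR/s}$. In that case, apply
Proposition~\ref{prop-plateau} to the ball $B_d(p)$, with $\beta$ a large multiple of $\log R$.
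By \eqref{eq-scales}, in all cases $u(x)\le T+o(e)$. Hence $M_{s(\rho-d)}\le T+o(e)$ on
$(1-s)\D_T$ and, by Proposition~\ref{prop-thick}, on its convex hull. Since
$g_{s(\rho-d)}(s(\rho-2d))=o(e)$, we obtain
\[
(1-s)L_T+s\overline B_{\rho-3d}\subset\Omega_{T+o(e)} .
\]

For $T-z\le2Ae$, the body $L_z$ lies between the balls $B_{\rho\pm Cd}$, which implies that
$|X(\nu,z)-\rho\nu|\le C\sqrt{dR}$. By \eqref{eq-scales}, we may apply
Proposition~\ref{prop-inner} (to the flow raised by $o(e)$) and Proposition~\ref{prop-outer}.
We take the radius $\rho-3d$, $\eta=e/\log^2R$, and $\beta$ a large multiple of $\log R$. At
height $z_1=T-Ae$, using the bounds on $\psi_z$ in \eqref{eq-smooth}, we find that
$\D_T\cap\Omega_{z_1}$ lies between the bodies $L_{z_1\pm Cse}$. As $s$ is arbitrary, there is
$e'=o(e)$ such that
\begin{equation}\label{eq-layer}
L_{z_1-e'}\Subset\D_T\cap\Omega_{z_1}\Subset L_{z_1+e'} .
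\end{equation}

\emph{Step 3: below the layer.} Let $\chi$ be smooth and nonincreasing, with $\chi(\lambda/3)=6$
and $\chi=0$ on $[\lambda/2,1]$. For $z\in[\lambda T/3,z_1]$ and $a\in[0,6e]$, set
$h^\pm(\nu,z)=\psi(\nu,\theta_\pm(z))$, where
\[
\theta_\pm(z)=z\pm\Bigl(a+e'+C_3R^{2-n}\log\frac{T-z}{Ae}+e\chi(z/T)\Bigr).
\]
The logarithmic term is $o(e)$. For $h^\pm$, we have $v\det b=\theta_\pm'=1+o(1)$, and
\[
\pm(1-\theta_\pm')\ge C_3R^{2-n}/(T-z),\qquad \theta''_\pm=o(1/(T-z)).
\]
By \eqref{eq-smooth}, the quantities $v^2$, $w^n-1$, $|\nabla v|^2$ and $|v_z|\tr b$ are at most
$CR^{2-n}/(T-z)$, with $C$ independent of $C_3$. So, for large $C_3$,
Proposition~\ref{prop-contact} shows that the hypersurface given by $h^-$ cannot touch $\Sigma$
from inside. It also shows that the one given by $h^+$ cannot touch the graph over $\D_T$ from
outside. By \eqref{eq-rough} and \eqref{eq-layer}, the sets $\D_T\cap\Omega_z$ lie strictly
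between the bodies $L_{\theta_\pm(z)}$ when $a=6e$, and at the two extreme heights for every
$a$. Decreasing $a$ to $0$, we conclude that
\begin{equation}\label{eq-final}
L_{\lambda T-o(e)}\subset\D_{\lambda T}\subset L_{\lambda T+o(e)} .
\end{equation}

\emph{Step 4: linearization.} The functions $(\psi(\nu,tT)-\rho(tT))/d$ are bounded for
$t\in[\lambda/2,1]$, and bounded by $C(n)$ for $t\in[1/2,1]$. By Step 1, they satisfy linear
parabolic equations whose coefficients are locally uniformly H\"older continuous for $t<1$. So a
subsequence converges in $C^2_{\rm loc}$ to a solution of
\[
nt\,\varphi_t=-\Delta\varphi-(n-1)\varphi\quad\text{on }\s^{n-1}\times(\lambda/2,1).
\]
The component of $\varphi$ along the spherical harmonics of degree $k$ is proportional to
$t^{(k(k+n-2)-n+1)/n}$. For $k\ge2$, this exponent is at least $(n+1)/n$. Hence
$\varphi(\cdot,\lambda)$ is within $C(n)\lambda^{(n+1)/n}$ of an affine function of $\nu$. By
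\eqref{eq-final}, $\partial\D_{\lambda T}$ lies in a spherical shell of radius
$(1+o(1))\lambda^{1/n}R$ and width $(C(n)\lambda^{(n+1)/n}+o(1))d$. In view of \eqref{eq-bowl},
this proves \eqref{eq-goal}.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{th-main}
For any $n\ge2$, every entire admissible $(n-1)$-translator in $\R^n\times\R$ is a translate of
the $(n-1)$-bowl soliton.
\end{theorem}

\begin{proof}
For $n=2$, entire translators are convex~\cite{SX}, and entire convex translators are
rotational~\cite{Wang}. Let $n\ge3$, and fix $t\ge1/\ve_0$. There are arbitrarily large $T$ with
$\E(T)\le\ve_0T$. Put $T_k=\lambda^kT$. As long as $T_k\ge t$, Proposition~\ref{prop-improve}
gives, by induction,
\[
\E(T_k)/T_k\le\max\{2^{-k}\ve_0,\ T_k^{-1-1/(2n)}\}\le\ve_0 .
\]
Choose $k$ with $T_k\in[t,t/\lambda)$, and let $T\to\infty$. Then $k\to\infty$, and we obtain
$\E(t)\le t^{-1/(2n)}$. Since $\E$ is nondecreasing and $t$ is arbitrarily large, $\E$ vanishes
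identically. The sets $\D_T$ exhaust $\R^n$, so $u=U(\cdot-p)+\mathrm{const}$ for some $p$.
\end{proof}

\begin{theorem}\label{th-range}
Let $1\le r<n$, and let the ambient space be $\R^n\times\R$ or $\h^n\times\R$. Up to isometries,
the $r$-bowl soliton is the only entire admissible $r$-translator if and only if the ambient
space is $\R^n\times\R$ and $r=n-1$.
\end{theorem}

\begin{proof}
One implication is Theorem~\ref{th-main}. If $r\le n-2$, the product of $\R^{n-r-1}$ with the
$r$-bowl soliton of $\R^{r+1}\times\R$ is an entire admissible $r$-translator which contains
lines. In $\h^n\times\R$, the parabolic $r$-bowl soliton of \cite[Theorem 2]{dLP} is an entire
graph with $n-1$ positive principal curvatures and one vanishing one. So it is admissible for
every $r<n$. Neither example is strictly convex, whereas the $r$-bowl soliton is.
\end{proof}

\begin{theorem}\label{th-scalar}
Let $\Sigma\subset\R^3\times\R$ be an entire graph, oriented upward, on which $H_2=\Theta$. Then
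$\Sigma$ is a translate of the $2$-bowl soliton or of its reflection in a horizontal hyperplane.
\end{theorem}

\begin{proof}
As $H_1^2\ge2H_2>0$, the mean curvature has a fixed sign. Replacing $u$ by $-u$ preserves the
equation and reverses this sign. So we may assume that $\Sigma$ is admissible, and apply
Theorem~\ref{th-main}.
\end{proof}

\begin{remark}
Since $H_r=\Theta>0$, an entire $r$-translator is admissible as soon as its principal curvatures
are nonnegative at one point. Thus Theorem~\ref{th-main} applies to every entire solution with a
local minimum. We do not know whether admissibility can be dropped, up to reflection, for
$n\ge4$. We have also not classified the complete admissible $(n-1)$-translators which are
graphs over proper subdomains of $\R^n$.
\end{remark}

\end{document}
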